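\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Wsh}{W^{\mathrm{sh}}}

\begin{document}

\title{On the higher symplectic capacities of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a combinatorial formula for every Gutt--Hutchings capacity of a convex polytope in $\R^{2n}$. For the first capacity it is Haim-Kislev's formula. The $k$-th capacity is the action of a polygonal closed characteristic that uses each facet at most $2k-1$ times, and this number is optimal for every $k$. As applications, the capacities of rational polytopes are rational and computable, and the capacities of convex bodies obey a sharp inequality for hyperplane cuts. Ordinary subadditivity fails for every $k\geq2$.
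\end{abstract}

\section{Introduction and main results}

A symplectic capacity assigns to subsets of $\R^{2n}$ a size which is monotone under symplectic embeddings. On convex bodies, several classical capacities agree with the least action of a closed characteristic on the boundary. This number is called the Ekeland--Hofer--Zehnder (EHZ) capacity. It is the first term of the sequence $c_1\leq c_2\leq\cdots$ of capacities constructed by Gutt and Hutchings \cite{GH}. The later terms give further embedding obstructions, and explicit formulas for them are known for special domains, notably convex and concave toric ones \cite{GH}. They are harder to compute than $c_1$, since they are min-max values rather than minima.

Haim-Kislev \cite{HK} expressed the EHZ capacity of an arbitrary convex polytope as a finite-dimensional maximum over weights and orderings of the facets. Shi and Lu \cite{SL} adapted her formula to relative versions of the first capacity, and Leipold and Vallentin \cite{LV} used it to show that computing $c_1$ is NP-hard. Chaidez and Hutchings \cite{CH} gave an algorithm for finding closed orbits on four-dimensional polytopes without Lagrangian $2$-faces. Matijevi\'c \cite{Ma}, building on work of Abbondandolo and Kang \cite{AK}, identified all the $c_k$ with min-max values of Clarke's dual functional on an infinite-dimensional loop space. In the outlook of \cite{Ma} he raised the problem of finding an analogue of Haim-Kislev's formula for the higher capacities. We solve this problem for all polytopes, in all dimensions.

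Let $K\subset\R^{2n}$ be a convex polytope, translated so that the origin is an interior point. Write $F_1,\ldots,F_N$ for its facets, $n_i$ for their unit outer normals and $h_K$ for its support function, and put $v_i=n_i/h_K(n_i)$. A \emph{word} is a finite sequence $w=(w_1,\ldots,w_\ell)$ of letters from $\{1,\ldots,N\}$. To a word we attach the polytope of weights
\[
P_w=\Big\{\beta\in\R^\ell:\ \beta_r\geq0,\ \sum_r\beta_r=1,\ \sum_r\beta_rv_{w_r}=0\Big\},
\]
and on it the function and the $2$-form
\[
Q=\sum_{r<s}\beta_r\beta_s\,\omega(v_{w_r},v_{w_s}),\qquad
\Omega=\sum_{r<s}d\beta_r\wedge d\beta_s .
\]
Take the polytopes $P_w$ of all words in which each letter occurs at most $m$ times. Glue them by two rules: a weighted word may be rotated cyclically, and a letter of weight zero may be deleted. (Equal neighbouring letters are not merged.) The result is a compact polyhedron $\cC_m(K)$. Both $Q$ and $\Omega$ respect the gluing.

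\begin{theorem}\label{formula}
For every convex polytope $K\subset\R^{2n}$ and every $k\geq1$,
\begin{equation}\label{main}
c_k(K)=\frac12\Big[\sup_{Z\in\cZ_k(K)}\ \min_Z Q\Big]^{-1},
\end{equation}
where $\cZ_k(K)$ is the set of piecewise linear $(2k-2)$-cycles $Z$ in $\cC_{2k-1}(K)$, with rational coefficients, such that $\int_Z\Omega^{k-1}\neq0$. The minimum is taken over the support of $Z$.
\end{theorem}

For $k=1$ the cycles may be taken to be single points, and the words may be taken to be permutations. After dividing each weight by the height $h_K(n_i)$ of its facet, \eqref{main} becomes \cite[Theorem 1.1]{HK}. For general $k$ the supremum can still be found in finitely many steps.

\begin{corollary}\label{rational}
The number $c_k(K)$ belongs to the field generated by the coordinates of $v_1,\ldots,v_N$. If $K$ has rational vertices, then $c_k(K)$ is rational, and there is an algorithm which computes it exactly from $K$ and $k$.
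\end{corollary}

We make no claim about the efficiency of this algorithm.

The formula has a dynamical counterpart. Call a closed characteristic \emph{polygonal of type $w$} if it consists of $\ell$ consecutive edges, the $r$-th of which lies in $F_{w_r}$ and is a positive multiple of $Jn_{w_r}$. Here $J$ is the standard complex structure, and multiple covers are allowed. Call a word \emph{$k$-short} if
\begin{enumerate}
\item[(a)] each letter occurs in it at most $2k-1$ times, and
\item[(b)] for each isotropic subspace $V\subset\R^{2n}$, at most $\dim V+2k-1$ positions $r$ satisfy $n_{w_r}\in V$.
\end{enumerate}

\begin{theorem}\label{carrier}
For every convex polytope $K\subset\R^{2n}$ and every $k\geq1$, there is a polygonal closed characteristic on $\partial K$ whose action is $c_k(K)$ and whose type is $k$-short.
\end{theorem}

\begin{remark}
For $k=1$, condition (a) is the conclusion of \cite[Theorem 1.5]{HK}. For a Lagrangian product of two polytopes, condition (b) allows at most $n+2k-1$ edges for each factor, however many facets there are. When $k=1$ this is the familiar bound $n+1$ on the number of bounces of a shortest billiard trajectory \cite{BB,ABKP}. The idea of bounding the number of bounces by a Morse index goes back to Benci and Giannoni \cite{BG}.
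\end{remark}

Our application concerns hyperplane cuts. Akopyan, Karasev and Petrov \cite{AKP} conjectured that $c_1$ is subadditive for coverings by convex bodies. Haim-Kislev proved this for a body cut in two by a hyperplane \cite[Theorem 1.8]{HK}; see \cite{Ir} for an extension to the Hofer--Zehnder capacity and \cite{HK2} for the equality case. Her inequality is the case $k=1$ of the following one.

\begin{theorem}\label{cut}
Let a hyperplane cut a convex body $K\subset\R^{2n}$ into convex bodies $K_1$ and $K_2$. Then for every $k\geq1$,
\[
c_k(K)\leq c_k(K_1)+(2k-1)\,c_1(K_2).
\]
\end{theorem}

Planar polygons suggest that $2k-1$ could be replaced by $k$ in these results. In fact it cannot be lowered at all.

\begin{theorem}\label{sharp}
For every $k\geq2$ there is a convex polytope $K\subset\R^{2k+2}$, cut by a hyperplane into $K_1$ and $K_2$, with the following properties.
\begin{enumerate}
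\item[(i)] $c_k(K)=c_k(K_1)+(2k-1)\,c_1(K_2)>c_k(K_1)+c_k(K_2)$.
\item[(ii)] Every closed characteristic on $\partial K_1$ with action $c_k(K_1)$ visits the facet $K_1\cap K_2$ at least $2k-1$ separate times.
\item[(iii)] Formula \eqref{main} is false for $K_1$ if $\cC_{2k-1}$ is replaced by $\cC_{2k-2}$.
\end{enumerate}
\end{theorem}

The dimension of these examples grows with $k$, and we do not determine the best constant in a fixed dimension. The covering conjecture of \cite{AKP} is not addressed here.

Section \ref{prelim} collects the background. Section \ref{orbits} contains the proofs of Theorem \ref{carrier}, Theorem \ref{formula} and Corollary \ref{rational}. Theorem \ref{cut} is proved in Section \ref{cuts}, and Theorem \ref{sharp} in Section \ref{example}.

\section{Preliminaries}\label{prelim}

\subsection{The Gutt--Hutchings capacities}

We identify $\R^{2n}$ with $\C^n$, so that $J$ is multiplication by $i$ and $\omega(x,y)=\langle Jx,y\rangle$. Put $\T=\R/\Z$. A \emph{closed characteristic} on the boundary of a convex body $K$ is a nonconstant absolutely continuous loop $\gamma:\T\to\partial K$ such that $-J\dot\gamma$ lies in the outer normal cone of $K$ at $\gamma$ almost everywhere. Its action is
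\[
A(\gamma)=\frac12\int_\T\langle\gamma-o,-J\dot\gamma\rangle\,dt ,
\]
where the point $o$ is arbitrary.

The capacities $c_k$ are taken with rational coefficients. We use the following properties from \cite{GH}, extended to nonsmooth convex bodies by approximation. The function $c_k$ is $2$-homogeneous and Hausdorff continuous. If a symplectomorphism of $\R^{2n}$ maps $K$ into $K'$, then $c_k(K)\leq c_k(K')$. For the ellipsoid $\{\sum\pi|z_j|^2/a_j\leq1\}$, the value of $c_k$ is the $k$-th smallest of the positive integer multiples of the $a_j$, listed with repetitions.

\subsection{Clarke's dual principle and the Fadell--Rabinowitz index}

Cohomology means Alexander--Spanier cohomology with rational coefficients. It agrees with singular cohomology on locally contractible paracompact spaces. Let $e$ generate $H^2(B\T)$. A metrizable $\T$-space $X$ has \emph{index} $\ind X\geq k$ if the image of $e^{k-1}$ in the Borel cohomology $H^{2k-2}_\T(X)$ is nonzero \cite{FR}. We need three standard facts.
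\begin{enumerate}
\item[(I1)] If there is a continuous equivariant map $X\to Y$, then $\ind X\leq\ind Y$.
\item[(I2)] If $X$ is compact with finite stabilizers, then $H^*_\T(X)=H^*(X/\T)$. The intersection of a decreasing sequence of such spaces of index at least $k$ has index at least $k$.
\item[(I3)] Let $E$ be a compact $\T$-space with the homotopy type of $S^{2k-1}$. If $\ind X\geq k$, then $\ind(X\times E)\geq k$ for the diagonal action.
\end{enumerate}
The first is naturality. The other two follow from the Vietoris--Begle theorem and the continuity of cohomology; see \cite{Br} for these and for the facts about compact supports used below.

Let $L^2_0$ be the space of functions in $L^2(\T,\R^{2n})$ with mean zero, on which $\T$ acts by time shifts. For $u\in L^2([0,1],\R^{2n})$ put
\[
Q(u)=\iint_{0<s<t<1}\omega(u(s),u(t))\,ds\,dt,\qquad L_K(u)=\int_0^1h_K(u(t))\,dt .
\]
If $u\in L^2_0$, then $Q(u)$ is twice the action of a loop with velocity $Ju$, and is invariant under time shifts. In that case $L_K(u)$ does not change when $K$ is translated.

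The next statement describes $c_k$ through the dual functional of Clarke \cite{Cl}. Its right-hand side was introduced by Ekeland and Hofer \cite{EH}.

\begin{theorem}[{\cite[Theorem A]{Ma}}]\label{dual}
Let $K$ be a convex body with the origin in its interior, and let
\[
\Lambda^\rho=\Big\{u\in L^2_0:\ \int_\T h_K(u)^2\,dt<2\rho\,Q(u)\Big\}.
\]
Then $c_k(K)=\inf\{\rho>0:\ind\Lambda^\rho\geq k\}$.
\end{theorem}

In \cite{Ma} the loops are normalized by $Q=2$, which does not affect the equivariant homotopy type. The proof there is written over $\Z/2$ and the result is asserted for every field. The version with signs is given by Deutsch \cite{De}.

Fix $K$ and $k$, and put
\[
a_k=\frac1{2c_k(K)},\qquad D=\{u\in L^2_0:\ h_K(u)\leq1\text{ a.e.}\}.
\]
If $a>0$, then $D\cap\{Q\geq a\}\subset\Lambda^\rho$ for all $\rho>1/(2a)$. Therefore
\begin{equation}\label{easy}
\ind\big(D\cap\{Q\geq a\}\big)\geq k\quad\Longrightarrow\quad a\leq a_k .
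\end{equation}

\subsection{Labelled subdivisions of the circle}\label{labelled}

Now let $K$ be a polytope as in the introduction, so that $K^\circ=\operatorname{conv}\{v_i\}$. Consider a nonempty finite set $S\subset\T$ together with a letter on each arc of $\T\setminus S$. Let $u$ be the step function which equals $v_i$ on the arcs labelled $i$. We denote by $W_m$ the set of all such labelled subdivisions in which $u$ has mean zero and each letter is used at most $m$ times. It is metrized by the Hausdorff distance for $S$ and the $L^2$ distance for $u$.

Laying down arcs of lengths $\beta_1,\ldots,\beta_\ell$ from a starting point defines a continuous map $\T\times P_w\to W_m$. Finitely many of these maps cover $W_m$. Thus $W_m$ is compact, $\T$ acts on it with finite stabilizers, and $W_m/\T=\cC_m(K)$. The barycentric subdivisions of the $P_w$ are compatible with the gluing, so $\cC_m(K)$ is indeed a polyhedron. Forgetting $S$ gives an equivariant map $W_m\to D$, under which the two meanings of $Q$ agree.

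If $x_r$ is the midpoint of the $r$-th arc, then $\sum\beta_r\,dx_r$ is a connection form for the circle action, and its differential is $-\Omega$. Hence $\Omega$ represents $e$, up to sign, in the cohomology of $\cC_m(K)$. This is Kontsevich's form for the circle bundle of polygons \cite[Section 2.2]{Ko}, pulled back by forgetting the labels. Consequently, for a subcomplex $Y$ of a linear subdivision of $\cC_m(K)$,
\begin{equation}\label{euler}
e^{k-1}|_Y\neq0\quad\Longleftrightarrow\quad Y\text{ carries a rational cycle $Z$ with }\int_Z\Omega^{k-1}\neq0 .
\end{equation}

Finally, we use a theorem of Tuffley \cite{Tu}: the space of nonempty subsets of a circle with at most $2k-1$ points has the homotopy type of $S^{2k-1}$.

\section{Min-max orbits on polytopes}\label{orbits}

The argument has two steps. We first replace a family of loops by a family of weighted words. Cutting the circle at fixed times would destroy the symmetry, so we let the cutting points vary in a highly connected space, which does not lower the index. We then discard the long words. Haim-Kislev observed in \cite[Section 3]{HK} that two visits to a facet can be merged, in one of two ways, without decreasing the action. The reason is that $Q$ is affine when time is moved from one visit to the other. With $2k$ visits this gives a simplex of dimension $2k-1$ on which $Q$ is affine, and such a simplex is invisible to cohomology in degree $2k-2$.

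Throughout this section $K$ and $k$ are fixed, and $L=L_K$. Put $C=\max|\omega(v_i,v_j)|$, so that $|\omega(y,y')|\leq C\,h_K(y)h_K(y')$ for all $y,y'$.

\begin{lemma}\label{discretize}
Let $X\subset L^2_0\setminus\{0\}$ be an invariant set with $\ind X\geq k$. Suppose that there are constants $\rho,B>0$ such that
\begin{equation}\label{hyp}
L(u)^2\leq2\rho\,Q(u),\qquad \int_\T h_K(u)^2\,dt\leq B\,L(u)^2\qquad(u\in X).
\end{equation}
Then for every $a<1/(2\rho)$ there is $m\geq 2k-1$ with $\ind(W_m\cap\{Q\geq a\})\geq k$.
\end{lemma}

\begin{proof}
Triangulate $\partial K^\circ$ without new vertices and extend the barycentric coordinates homogeneously. This gives Lipschitz functions $b_1,\ldots,b_N\geq0$ on $\R^{2n}$ with
\[
\sum_ib_i(y)v_i=y,\qquad \sum_ib_i(y)=h_K(y).
\]
For $u\in X$ define $\sigma_u:\R\to\R$ by
\[
\dot\sigma_u=h_K(u)/L(u),\qquad \int_0^1(\sigma_u(t)-t)\,dt=0 .
\]
It is nondecreasing, satisfies $\sigma_u(t+1)=\sigma_u(t)+1$, and depends continuously on $u$. Replacing $u$ by $u(\cdot-\theta)$ replaces $\sigma_u$ by $\sigma_u(\cdot-\theta)+\theta$.

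Fix a large integer $M$ and put $m=(2k-1)M$. Let $E$ be the space of nonempty sets $S\subset\T$ which have at most $m$ points and are invariant under translation by $1/M$. These are the preimages of the sets of at most $2k-1$ points in the circle $\R/M^{-1}\Z$. By Tuffley's theorem and (I3), $\ind(X\times E)\geq k$.

Given $(u,S)\in X\times E$, list the points of $S$ as $t_0\leq\cdots\leq t_m=t_0+1$, with repetitions if necessary, and put $I_j=[t_{j-1},t_j]$. Divide $[\sigma_u(t_{j-1}),\sigma_u(t_j)]$ into arcs labelled $1,\ldots,N$, in this order, of lengths
\[
\beta_{j,i}=\frac1{L(u)}\int_{I_j}b_i(u)\,dt .
\]
Discard the arcs of length zero. Since $\sum\beta_{j,i}v_i=L(u)^{-1}\int u=0$, we obtain a point $\Phi(u,S)\in W_m$. It does not depend on the choice of the list, and $\Phi$ is equivariant. It is continuous as a function of $u$ and the list. The lists, taken modulo $\Z$, form a compact space mapping onto $E$, so $\Phi$ is continuous on $X\times E$.

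Put $d_j=\int_{I_j}u$ and $L_j=\int_{I_j}h_K(u)$. Each of the numbers $Q(u)$ and $L(u)^2Q(\Phi(u,S))$ equals $\sum_{j<j'}\omega(d_j,d_{j'})$ plus one term for each interval $I_j$, and this term is at most $CL_j^2/2$ in absolute value. As $|I_j|\leq1/M$, the two numbers differ by at most
\[
C\sum_jL_j^2\leq\frac CM\int_\T h_K(u)^2\,dt\leq\frac{CB}M\,L(u)^2 .
\]
Thus $Q\circ\Phi\geq1/(2\rho)-CB/M$, which exceeds $a$ for large $M$. Now apply (I1).
\end{proof}

Let $\Wsh\subset W_{2k-1}$ consist of the subdivisions whose word is $k$-short. Deleting a letter preserves $k$-shortness, so $\Wsh$ is compact.

\begin{lemma}\label{shorten}
Let $m\geq2k-1$ and $a\in\R$. If $W_m\cap\{Q\geq a\}$ has index at least $k$, then so does $\Wsh\cap\{Q\geq a\}$.
\end{lemma}

\begin{proof}
Let $Y\supset Y'$ be the quotients of these two spaces by $\T$. By (I2), it is enough to show that $H^{2k-2}(Y)\to H^{2k-2}(Y')$ is injective. This will follow from $H_c^{2k-2}(Y\setminus Y')=0$.

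For a word $w$ let $P_w^+$ be the part of $P_w$ where all weights are positive. Put $Y_w=P_w^+\cap\{Q\geq a\}$, and let $G_w$ be the finite group of cyclic symmetries of $w$. The space $Y\setminus Y'$ is the disjoint union of the sets $Y_w/G_w$, over the finitely many cyclic words of $W_m$ that are not $k$-short. Adding these sets to $Y'$ in order of increasing word length gives a filtration of $Y$ by closed subsets. Also, $H_c^*(Y_w/G_w)$ is the $G_w$-invariant part of $H_c^*(Y_w)$. It therefore suffices to prove that
\begin{equation}\label{vanish}
H_c^j(Y_w)=0\qquad\text{for $j\leq2k-2$, whenever $w$ is not $k$-short.}
\end{equation}

If $w$ violates (a), let $R$ be the set of positions of a letter occurring at least $2k$ times. Otherwise $w$ violates (b) for some $V$, and we let $R=\{r:v_{w_r}\in V\}$. In both cases $\omega(v_{w_r},v_{w_s})=0$ for $r,s\in R$. Consider the linear map
\[
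\Pi(\beta)=\Big((\beta_r)_{r\notin R},\ \sum_{r\in R}\beta_r,\ \sum_{r\in R}\beta_rv_{w_r}\Big).
\]
Its kernel has dimension $d=|R|-1$ in the first case and $d\geq|R|-1-\dim V$ in the second. Thus $d\geq2k-1$.

The equations defining $P_w$ depend only on $\Pi(\beta)$. So a nonempty fibre $U$ of $\Pi|_{P_w^+}$ is an open convex subset of a $d$-dimensional affine space. The function $Q$ is affine on $U$, because it contains no monomial $\beta_r\beta_s$ with $r,s\in R$. Hence $U\cap\{Q<a\}$ is open and convex. If it is empty, then $U\cap Y_w=U$ has compactly supported cohomology only in degree $d$. If it is nonempty, its inclusion in $U$ induces an isomorphism on $H_c^*$, and so $H_c^*(U\cap Y_w)=0$.

All fibres of $\Pi|_{Y_w}$ therefore have $H_c^j=0$ for $j\leq2k-2$. The Leray spectral sequence with compact supports gives \eqref{vanish}.
\end{proof}

\begin{proposition}\label{level}
\begin{enumerate}
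\item[(i)] If $X$ satisfies the hypotheses of Lemma \ref{discretize}, then $c_k(K)\leq\rho$.
\item[(ii)] The space $\Wsh\cap\{Q\geq a_k\}$ has index at least $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas \ref{discretize} and \ref{shorten} and (I2) show that $\Wsh\cap\{Q\geq1/(2\rho)\}$ has index at least $k$. Together with \eqref{easy}, this proves (i).

For $u\in\Lambda^\rho$ we have $L(u)^2\leq\int h_K(u)^2<2\rho\,Q(u)\leq\rho C\,L(u)^2$. So by Theorem \ref{dual} we may take $X=\Lambda^\rho$ for every $\rho>c_k(K)$. Letting $\rho$ decrease to $c_k(K)$ and using (I2) again proves (ii).
\end{proof}

\begin{lemma}\label{critical}
Let $X\subset W_m$ be compact and invariant, with $\ind X\geq k$ and $Q\geq a_k$ on $X$. Then the word of some point of $X$ is the type of a polygonal closed characteristic with action $c_k(K)$.
\end{lemma}

\begin{proof}
Let $X'$ be the image of $X$ in $D$, and let $X'_0=X'\cap\{Q=a_k\}$. We claim that some $u\in X'_0$ satisfies
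\begin{equation}\label{crit}
dQ_u(y-u)\leq0\qquad\text{for all }y\in D .
\end{equation}
Suppose not. Since $D$ is convex, a partition of unity gives a continuous map $y:X'\to D$ with $dQ_u(y(u)-u)>0$ on $X'_0$. Averaging over $\T$, we may assume that $y$ is equivariant. By compactness, this derivative has a positive lower bound on a neighbourhood of $X'_0$, and $Q-a_k$ has a positive lower bound on the rest of $X'$. For small $s>0$, the equivariant map $u\mapsto u+s(y(u)-u)$ thus sends $X'$ into $D\cap\{Q\geq a\}$ for some $a>a_k$. This contradicts \eqref{easy} and proves the claim.

Take $u$ as in \eqref{crit} and put $x(t)=J\int_0^tu$. Then $dQ_u(y)=2\int\langle x,y\rangle$ for $y\in L^2_0$. Let $g_K=h_{K^\circ}$ be the gauge of $K$. The minimax theorem, applied on the weakly compact convex set of $K^\circ$-valued functions, gives
\[
a_k=\int_\T\langle x,u\rangle\,dt=\max_{y\in D}\int_\T\langle x,y\rangle\,dt=\min_{\xi\in\R^{2n}}\int_\T g_K(x+\xi)\,dt .
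\]
Choose a minimizing $\xi$. Since $\langle x+\xi,u\rangle\leq g_K(x+\xi)$ and the two sides have the same integral, they are equal almost everywhere. On an arc labelled $i$ we have $\dot x=Jv_i$, so $g_K(x+\xi)=\langle x+\xi,v_i\rangle$ is constant there. By continuity $g_K(x+\xi)\equiv a_k$.

The loop $\gamma=(x+\xi)/a_k$ therefore lies in $\partial K$. On an arc labelled $i$ it lies in $F_i$ and has velocity $Jv_i/a_k$. Its action is $Q(u)/(2a_k^2)=c_k(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carrier}]
Apply Lemma \ref{critical} to the space in Proposition \ref{level}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $Z\in\cZ_k(K)$. By \eqref{euler}, the preimage of its support in $W_{2k-1}$ has index at least $k$. So $\min_ZQ\leq a_k$ by \eqref{easy}.

Conversely, let $a<a_k$. A fine subdivision of $\cC_{2k-1}(K)$ has a subcomplex $Y$ with $\{Q\geq a_k\}\subset Y\subset\{Q>a\}$. Proposition \ref{level}(ii) gives $e^{k-1}|_Y\neq0$. By \eqref{euler}, $Y$ carries a cycle $Z\in\cZ_k(K)$, and $\min_ZQ>a$. The supremum in \eqref{main} is therefore $a_k$.
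\end{proof}

Consider a polygonal closed characteristic which starts at $x$ and has edges $b_rJ\nu_r$. Here $\nu_r$ is an outer normal, of any length, to a facet lying in $\{\langle\cdot,\nu_r\rangle=h_r\}$. Its action is $\frac12\sum b_rh_r$, and $(x,b)$ solves the linear system
\begin{equation}\label{system}
\sum_rb_r\nu_r=0,\qquad \langle x,\nu_r\rangle+\sum_{s<r}b_s\,\omega(\nu_s,\nu_r)=h_r\quad(1\leq r\leq\ell).
\end{equation}

\begin{lemma}\label{sametype}
Let $(x,b)$ and $(x',b')$ be real solutions of \eqref{system}, with the same vectors $\nu_r$ and with right-hand sides $h$ and $h'$. Then
\[
\sum_rb'_rh'_r-\sum_rb_rh_r=\sum_r(b_r+b'_r)(h'_r-h_r).
\]
\end{lemma}

\begin{proof}
The assertion is equivalent to $\sum b'_rh_r=\sum b_rh'_r$. The equations give
\[
\sum_rb'_rh_r=\sum_{s<r}b_sb'_r\,\omega(\nu_s,\nu_r),\qquad
\sum_rb_rh'_r=-\sum_{s>r}b_sb'_r\,\omega(\nu_s,\nu_r).
\]
The difference is $\omega(\sum b_s\nu_s,\sum b'_r\nu_r)=0$.
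\end{proof}

\begin{proof}[Proof of Corollary \ref{rational}]
For a word $w$, take $\nu_r=v_{w_r}$ and $h_r=1$ in \eqref{system}. If the system is solvable, then by Lemma \ref{sametype} the number $A_w=\frac12\sum b_r$ is the same for all solutions. A solvable linear system has a solution over the field of its coefficients, so $A_w$ lies in the stated field. By Theorem \ref{carrier}, $c_k(K)=A_w$ for a word in which each letter occurs at most $2k-1$ times.

Let $K$ be rational, with a rational interior point as origin. List the finitely many numbers $1/(2A_w)$ with $A_w>0$ for such words. The list contains $a_k$. Choose a rational $\delta>0$ smaller than all gaps in the list. Triangulate $\cC_{2k-1}(K)$ with rational vertices, so finely that $Q$ varies by less than $\delta/2$ on each simplex. For $a$ in the list, let $Y_a$ be the union of the closed simplices having a vertex with $Q>a-\delta/2$. Then
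\[
\{Q\geq a\}\subset Y_a\subset\{Q>a-\delta\}.
\]
By the proof of Theorem \ref{formula}, $a\leq a_k$ if and only if $Y_a$ carries a cycle with $\int_Z\Omega^{k-1}\neq0$. The integrals of $\Omega^{k-1}$ over the simplices are explicit rational numbers, so this is decided by linear algebra over $\mathbb{Q}$.
\end{proof}

\section{Higher capacities and hyperplane cuts}\label{cuts}

In \cite[Section 4]{HK}, minimizers for the two pieces are glued along their edges on the cutting hyperplane. We perform this gluing for a whole family of loops of $K_1$ at once. Each loop has at most $2k-1$ edges on the hyperplane, and each of these edges is replaced by a scaled copy of a minimizer for $K_2$.

\begin{proof}[Proof of Theorem \ref{cut}]
By continuity we may assume that $K$ is a polytope. Place the origin in the interior of $K$ and on the hyperplane. Call $K_1\cap K_2$ the \emph{wall}, and let $\nu$ be its unit normal pointing out of $K_1$. Then $h_{K_1}(\nu)=h_{K_2}(-\nu)=0$. On its other facet normals, each $K_j$ has the same support function as $K$.

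Theorem \ref{carrier} gives a polygonal closed characteristic on $\partial K_2$ with action $c_1(K_2)$ and at most one edge of the wall's type. Remove that edge, if present, and write the velocity of the remaining path as $Jy$. Then $y$ is a step function on $[0,1]$ with
\[
\int_0^1y\,dt=b\nu,\quad b\geq0,\qquad L_K(y)=Q(y)=2c_1(K_2).
\]
Fix $\eta>0$. Appending to $y$ a small positive multiple of $\nu$ does not change $Q(y)$, and makes $b$ positive. After reparametrizing and rescaling we may thus assume that
\[
\int_0^1y\,dt=\nu,\qquad Q(y)>0,\qquad \frac{L_K(y)^2}{2Q(y)}\leq c_1(K_2)+\eta .
\]

Form the space $W_{2k-1}$ of $K_1$, using any interior point of $K_1$ as its origin. By Proposition \ref{level}(ii), its subset $X_1=\{Q\geq1/(2c_k(K_1))\}$ has index at least $k$. The step function $u$ of a point of $X_1$ satisfies $L_{K_1}(u)=1$. On the arcs $I_j=(t_j,t_j+|I_j|)$ labelled by the wall, it equals $\lambda\nu$ for a fixed $\lambda>0$. Define $\tilde u$ by
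\[
\tilde u(t)=\lambda\,y\big((t-t_j)/|I_j|\big)\quad\text{on }I_j,\qquad \tilde u=u\quad\text{elsewhere}.
\]
The integral over each arc is unchanged. On each $\T\times P_w$, the function $\tilde u$ has fixed values and continuously varying break points. So we have a continuous equivariant map $X_1\to L^2_0$, and its image $X$ has index at least $k$.

With $b_j=\lambda|I_j|$ we have
\[
L_K(\tilde u)=1+L_K(y)\sum_jb_j,\qquad Q(\tilde u)=Q(u)+Q(y)\sum_jb_j^2 .
\]
There are at most $2k-1$ indices $j$, so the Cauchy--Schwarz inequality gives
\[
\frac{L_K(\tilde u)^2}{2Q(\tilde u)}\leq\frac1{2Q(u)}+(2k-1)\frac{L_K(y)^2}{2Q(y)}\leq c_k(K_1)+(2k-1)\big(c_1(K_2)+\eta\big).
\]
The functions $\tilde u$ are uniformly bounded and $L_K(\tilde u)\geq1$, so the second condition in \eqref{hyp} holds too. Apply Proposition \ref{level}(i) to $K$ and $X$, and let $\eta\to0$.
\end{proof}

\section{Optimality of the constant $2k-1$}\label{example}

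The example is modelled on Chebyshev alternation. When the maximum of a function on the circle is minimized over $2k-2$ parameters, the optimal function can attain its maximum at $2k-1$ points. Our parameters will be the Hopf circles of $S^{2k-1}$, and the points of maximum will become visits to a facet.

Fix $k\geq2$, and put $m=2k-1$ and $t_0=\pi/(8m)$. Write points of $\C^k\times\C$ as $(z,q+ip)$, where $z=(z_1,z')$ and $z'=(z_2,\ldots,z_k)$. Let
\[
f(z)=\re z_2,\qquad P(z)=\re\Big(z_1^m+\sum_{l=3}^kz_1^{l-2}z_l\Big),\qquad H_\eps(z)=|z|^2+\eps|z'|^2 .
\]
The flow of the Hamiltonian $-\delta P(z)\operatorname{Im}z_2$ preserves $P$ and increases $f$ at the rate $\delta P$. Multiply this Hamiltonian by a fixed compactly supported cutoff equal to $1$ on $\{|z|\leq3\}$, and let $\varphi$ be the time-one map. Then $\varphi(0)=0$, and $\varphi$ tends to the identity in $C^\infty$ as $\delta\to0$. Fix $\delta\in(0,1/k)$ so small that $H_\eps\circ\varphi^{-1}$ is convex for all $\eps\in[0,1]$, and that
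\[
F:=f\circ\varphi\quad\text{equals}\quad f+\delta P\quad\text{on }\{|z|\leq2\}.
\]
For small $\eps>0$ and $t\in[0,t_0]$, put $\kappa=\eps^4$ and
\begin{equation}\label{body}
U_{\eps,t}=\big\{\eps F(z)+\kappa\max(|p|,t)\leq q\leq1-H_\eps(z)\big\}.
\end{equation}
On this set $|z|^2\leq1+O(\eps)$. Its image $K_{\eps,t}$ under $\varphi\times\mathrm{id}$ is a convex body. All estimates below are uniform in $t$.

\begin{lemma}\label{bounds}
As $\eps\to0$, we have $\pi(1-\eps\delta)-o(\eps)\leq c_k(K_{\eps,t})\leq\pi+O(\eps)$.
\end{lemma}

\begin{proof}
The set $U_{\eps,t}$ lies in an ellipsoid with $a_1=\cdots=a_k=\pi+O(\eps)$ and $a_{k+1}$ very large. This gives the upper bound.

Fix $\eta>0$. There is $C_\eta>0$ such that $F(z)\leq G(z):=\delta+\eta+C_\eta|z'|^2$ for $|z|\leq1$. The time-one map of the Hamiltonian $-\eps pG(z)$ preserves $p$, $z_1$ and $|z'|$, and adds $\eps G(z)$ to $q$. For small $\eps$ it therefore maps
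\[
\{H_\eps+\eps G\leq1-2\eps\eta\}\times\{\eps\eta\leq q\leq2\eps\eta,\ |p|\leq\eps^{-2}\}
\]
into $U_{\eps,t}$. The first factor is an ellipsoid with $a_1=\pi(1-\eps(\delta+3\eta))$ and $a_1/2<a_2=\cdots=a_k<a_1$. The second is a rectangle of area $2\eta/\eps$. After an area-preserving affine change of $(q,p)$, the product contains an ellipsoid with the same $a_1,\ldots,a_k$ and with $a_{k+1}>\pi$. The $k$-th capacity of this ellipsoid is $a_1$. Since $\eta$ is arbitrary, the lower bound follows.
\end{proof}

We say that a loop \emph{oscillates} if there are times $s_1<s_1'<\cdots<s_m<s_m'<s_1+1$ with $p(s_j)>t_0$ and $p(s_j')<-t_0$ for all $j$. This condition is open in the uniform topology.

\begin{lemma}\label{oscillate}
If $\eps$ is small enough, then for every $t\in[0,t_0]$, every closed characteristic on $\partial K_{\eps,t}$ with action $c_k(K_{\eps,t})$ oscillates.
\end{lemma}

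\begin{proof}
Consider a sequence of such characteristics with $\eps\to0$. It suffices to find a subsequence whose members oscillate. We write them in the coordinates of \eqref{body}, with time $s\in\T$.

\emph{Step 1: the equations.} After the change of variables $\varphi$, the two constraints in \eqref{body} are given by convex functions, both at most $-1/4$ at the point $o$ with $z=0$, $q=1/2$, $p=0$. The normal cones are thus generated by the subgradients of the active constraints. Hence
\[
\dot z=\lambda\,i\nabla H_\eps(z)+\eps\mu\,i\nabla F(z),\qquad \dot q=-\kappa\mu\varsigma,\qquad \dot p=\lambda-\mu .
\]
Here $\lambda,\mu\geq0$ are measurable functions of $s$. The function $\lambda$ vanishes unless the upper constraint is active, and $\mu$ vanishes unless the lower one is. Also $|\varsigma|\leq1$, and $\varsigma=\operatorname{sign}p$ where $|p|>t_0$.

Since $p$ is periodic, $T:=\int\lambda=\int\mu>0$. Convexity of the constraints shows that the action, computed from $o$, is at least $\frac18\int(\lambda+\mu)=T/4$. So $T$ is bounded. Reparametrize so that $\lambda+\mu$ is constant. Since $q$ is periodic, $\int\mu\varsigma=0$, and therefore
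\begin{equation}\label{median}
\int_{\{p>t_0\}}\mu\,ds\leq\frac T2,\qquad \int_{\{p<-t_0\}}\mu\,ds\leq\frac T2 .
\end{equation}
As $p$ varies by at most $T$, it follows that $p$ is bounded. Moreover $q=q(0)+O(\eps^4)$, and so
\begin{equation}\label{touch}
F(z)\leq q(0)/\eps+O(\eps^3),\quad\text{with equality up to $O(\eps^3)$ where }\mu>0 .
\end{equation}
In particular $q=O(\eps)$, and $|z|=1+O(\eps)$ where $\lambda>0$. Using $\langle z,\nabla H_\eps\rangle=2H_\eps$ and $\lambda(H_\eps+q)=\lambda$, we find that the action is
\begin{equation}\label{action}
\begin{split}
A&=\int\lambda H_\eps+\frac\eps2\int\mu\langle z,\nabla F\rangle+\int q(\lambda-\mu)\\
&=T-\eps\int\mu F+\frac\eps2\int\mu\langle z,\nabla F\rangle+O(\eps^4).
\end{split}
\end{equation}
By Lemma \ref{bounds}, $T\to\pi$.

\emph{Step 2: the limit.} Put $\theta(s)=2\int_0^s\lambda$, $M(s)=\int_0^s\mu$ and $\zeta=e^{-i\theta}z$. Then
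\begin{equation}\label{slow}
\dot\zeta=\eps i\big[2\lambda(0,\zeta')+\mu e^{-i\theta}\nabla F(z)\big].
\end{equation}
Along a subsequence, $\zeta$ converges uniformly to a constant unit vector $\xi=(\xi_1,\xi')$, and $\theta,M,p$ converge uniformly to functions $\theta_\infty,M_\infty,p_\infty$. Let $\chi$ be the image of $dM_\infty/\pi$ under $\theta_\infty$, a probability measure on $\R/2\pi\Z$. Let $F_*$ be the maximum of $\vartheta\mapsto F(e^{i\vartheta}\xi)$. By \eqref{touch}, $\chi$ is supported on the points where this maximum is attained.

Write $2T=2\pi-\eps\tau_\eps$. Since $z$ is periodic, $\zeta(1)=e^{i\eps\tau_\eps}\zeta(0)$. Integrating \eqref{slow} and dividing by $i\eps$, we see that $\tau_\eps$ converges to a number $\tau$ with
\begin{equation}\label{balance}
\tau\xi=2\pi(0,\xi')+\pi\int e^{-i\vartheta}\nabla F(e^{i\vartheta}\xi)\,d\chi(\vartheta).
\end{equation}
Take the scalar product of \eqref{balance} with $\xi$ and substitute the resulting value of $\tau$ in \eqref{action}. The terms with $\langle z,\nabla F\rangle$ cancel, leaving
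\[
A=\pi-\eps\pi\big(F_*+|\xi'|^2\big)+o(\eps).
\]
Lemma \ref{bounds} now gives $F_*+|\xi'|^2\leq\delta$.

\emph{Step 3: the measure $\chi$.} Choose $\vartheta_0$ with $e^{i\vartheta_0}\xi_1\geq0$, and put $\vartheta_j=\vartheta_0+2\pi j/m$. Apart from the term coming from $z_1^m$, the function $F(e^{i\vartheta}\xi)$ contains only the frequencies $1,\ldots,k-1$. Averaging over $\vartheta_1,\ldots,\vartheta_m$ therefore yields
\[
F_*\geq\delta|\xi_1|^m=\delta(1-|\xi'|^2)^{m/2}\geq\delta-k\delta|\xi'|^2 .
\]
Since $k\delta<1$, we conclude that $\xi'=0$. Then $F(e^{i\vartheta}\xi)=\delta\cos m(\vartheta-\vartheta_0)$, so $\chi$ is supported on the $m$ points $\vartheta_j$.

At a point $(z_1,0)$, the components $2,\ldots,k$ of $\nabla F$ are $1,\delta\bar z_1,\ldots,\delta\bar z_1^{\,k-2}$. The corresponding components of \eqref{balance} say that $\int e^{-il\vartheta}d\chi=0$ for $l=1,\ldots,k-1$. By conjugation the same holds for $l=-1,\ldots,-(k-1)$. These are all the nonzero residues modulo $m$, so $\chi$ gives mass $1/m$ to each $\vartheta_j$.

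\emph{Step 4: the function $p_\infty$.} We have $p_\infty=p_\infty(0)+\theta_\infty/2-M_\infty$. By Step 3, $p_\infty$ falls by $\pi/m$ on each of the $m$ arcs $\{\theta_\infty=\vartheta_j\}$ of $\T$, and rises by $\pi/m$ between consecutive arcs. So it travels $m$ times down and up an interval $[p_*-4t_0,p_*+4t_0]$. The image of $dM_\infty$ under $p_\infty$ is uniform on this interval. The inequalities \eqref{median} pass to the limit, because they concern open sets of values of $p$, and they give $|p_*|\leq t_0$. The interval thus contains $[-3t_0,3t_0]$, and the characteristics oscillate far enough along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\eps$ as in Lemma \ref{oscillate}, and write $x=\varphi(z)$. Let $g$ be the minimum of finitely many affine functions tangent to the concave function $1-H_\eps\circ\varphi^{-1}$, and put
\[
K(t)=\{\eps f(x)+\kappa\max(|p|,t)\leq q\leq g(x)\},\qquad 0\leq t\leq t_0 .
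\]
Along a suitable sequence of choices of $g$, these sets are polytopes converging to $K_{\eps,t}$ uniformly in $t$.

We claim that, far enough along the sequence, every closed characteristic on any $\partial K(t)$ with action $c_k(K(t))$ oscillates. Otherwise, take a sequence of counterexamples, parametrized with constant speed and with $t$ converging. The polytopes contain a fixed ball about $o$, so the bound on the actions bounds the lengths. A subsequence converges uniformly, with weakly converging derivatives. The action and the normal cone condition pass to the limit. The limit is thus a closed characteristic on some $\partial K_{\eps,t}$ with action $c_k(K_{\eps,t})$, and it oscillates by Lemma \ref{oscillate}. This contradicts the openness of the condition. Fix $g$ for which the claim holds.

For $t>0$, call the facet of $K(t)$ in $\{q=\eps f(x)+\kappa t\}$ the \emph{wall}. It lies in the strip $\{|p|\leq t\}$, and has outer normal $\nu=\nabla(\eps f-q)$ and height $h_{K(t)}(\nu)=-\kappa t$. An edge $bJ\nu$ lowers $p$ by $b$. Inside the open strip, the only other facets are the upper ones, whose characteristic directions increase $p$. An oscillating characteristic must therefore move along the wall during each of its $m$ downward crossings of the strip. If it is polygonal, it has at least $m$ edges of the wall's type, and their coefficients $b$ add up to at least $2mt$.

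Set $K=K(0)$, $K_1=K(t_0)$ and $K_2=K\cap\{q\leq\eps f(x)+\kappa t_0\}$. At the times $s_j$ and $s'_j$ an oscillating characteristic is off the wall, so we have proved (ii). If \eqref{main} held for $K_1$ with $\cC_{2k-2}$, then \eqref{euler} and (I2) would show that $W_{2k-2}\cap\{Q\geq a_k\}$ has index at least $k$. Lemma \ref{critical} would give a polygonal closed characteristic with action $c_k(K_1)$ and at most $m-1$ edges of the wall's type. This is impossible, and (iii) follows.

It remains to prove (i). For each $t\in(0,t_0]$ choose a characteristic on $\partial K(t)$ as in Theorem \ref{carrier}. The polytopes $K(t)$ are cut out by one finite list of inequalities, in which only the height of the wall varies. So only finitely many types occur. If $t<t'$ give the same type, Lemma \ref{sametype} yields
\[
c_k(K(t'))-c_k(K(t))\leq-\tfrac12(2mt+2mt')\,\kappa(t'-t)=-m\kappa(t'^2-t^2).
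\]
Thus the continuous function $\psi(t)=c_k(K(t))+m\kappa t^2$ satisfies $\psi(t')\leq\psi(t)$ for such pairs. Suppose that $\psi(t_0)>\psi(0)$. For each value strictly between these two, take the first $t$ at which $\psi$ attains it. On this infinite set of parameters $\psi$ is strictly increasing, yet two of them have the same type, a contradiction. Hence
\begin{equation}\label{gain}
c_k(K)\geq c_k(K_1)+m\kappa t_0^2 .
\end{equation}

The functions $q-\eps f(x)$ and $p$ form a conjugate pair in a system of linear symplectic coordinates. In these coordinates $K_2$ lies over the triangle $\{\kappa|p|\leq q-\eps f\leq\kappa t_0\}$, whose area is $\kappa t_0^2$. An area-preserving diffeomorphism of the plane maps this triangle into a disc of any larger area. Comparison with long ellipsoids then gives $c_j(K_2)\leq j\kappa t_0^2$ for all $j$. Combining the case $j=1$ with \eqref{gain} and Theorem \ref{cut}, we obtain $c_1(K_2)=\kappa t_0^2$ and the equality in (i). The strict inequality follows from $c_k(K_2)\leq k\kappa t_0^2<m\kappa t_0^2$.
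\end{proof}

\end{document}
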